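\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{A short proof of the comparison theorems \\ for closed geodesics on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cantrell and Pollicott on the average word length of closed geodesics on a negatively curved surface, with its exponential error term. The same argument yields their variance formula, central limit theorem and local limit theorem. No zeta functions are used, and Dolgopyat's estimate is not assumed: the cancellation we need follows in about a page from the formula for the variance of a random variable.
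\end{abstract}

\section{Introduction}

\subsection{Background}
Let $V$ be a closed orientable surface of genus $q\ge 2$ with a $C^\infty$ metric of negative curvature, and fix a standard presentation
$$
\pi_1(V)=\Big\langle a_1,b_1,\dots,a_q,b_q : \prod_{i=1}^q[a_i,b_i]=1\Big\rangle .
$$
Closed geodesics will be oriented and prime. A closed geodesic $\gamma$ can be measured in two ways:
\begin{enumerate}
\item by its Riemannian length $l(\gamma)$;
\item by its word length $|\gamma|$, the least number of letters $a_i^{\pm1},b_i^{\pm1}$ in a word representing its conjugacy class.
\end{enumerate}
Let $\pi(T)$ count the closed geodesics with $l(\gamma)<T$, and let $h$ be the topological entropy of the geodesic flow. Margulis \cite{margulis} proved that $\pi(T)\sim e^{hT}/hT$. Building on work of Dolgopyat \cite{dolgopyat}, Pollicott and Sharp \cite{PS-error} found $\beta>0$ such that
\begin{equation}\label{pgt}
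\pi(T)=\li(e^{hT})+O(e^{(h-\beta)T}),\quad\text{where }\ \li(e^w)=\int_{\log 2}^w\frac{e^u}{u}\,du\quad(\re w>0).
\end{equation}
They also showed that the average of $|\gamma|/l(\gamma)$ converges (see \cite{PS-average} and \cite[Proposition 1.1]{CP}).

\subsection{Comparison results}
Our main purpose is to reprove the following result of Cantrell and Pollicott \cite[Theorem 1.2 and Corollary 1.3]{CP}. All asymptotics are as $T\to\infty$.

\begin{thm}[Average word length]\label{main}
There are constants $A,\beta>0$ such that
$$
\frac1{\pi(T)}\sum_{l(\gamma)<T}|\gamma|=\frac Ah\,\frac{e^{hT}}{\li(e^{hT})}\big(1+O(e^{-\beta T})\big),
\qquad
\frac1{\pi(T)}\sum_{l(\gamma)<T}\frac{|\gamma|}{l(\gamma)}=A+O(e^{-\beta T}).
$$
\end{thm}

\subsection{Central Limit Theorems}
With little extra work we also obtain the finer results \cite[Theorems 1.4--1.6]{CP}. Let $\mathbb P_T$ be the uniform probability on $\{\gamma: l(\gamma)<T\}$.

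\begin{thm}[Variance]\label{var}
There is $\sigma>0$ such that the variance of $|\gamma|$ under $\mathbb P_T$ is $\sigma^2T+D+O(T^{-1})$, where $D=A^2/h^2-\sigma^2/h$.
\end{thm}

\begin{thm}[Central Limit Theorem]\label{clt}
Uniformly in $a<b$,
$$
\mathbb P_T\Big(a\le\frac{|\gamma|-AT}{\sqrt T}\le b\Big)=\frac1{\sqrt{2\pi}\,\sigma}\int_a^be^{-u^2/2\sigma^2}du+O\Big(\frac1{\sqrt T}\Big).
$$
\end{thm}

\begin{thm}[Local Limit Theorem]\label{llt}
Uniformly in $x\in\mathbb R$,
$$
\mathbb P_T\Big(x-\tfrac12<|\gamma|-AT\le x+\tfrac12\Big)=\frac{e^{-x^2/2\sigma^2T}}{\sigma\sqrt{2\pi T}}+O\Big(\frac1T\Big).
$$
\end{thm}

We have corrected a misprint ($\sigma$ for $\sigma^2$) in the exponents in \cite{CP}. The last error term is stated there as $O(T^{-1/2})$, although the argument given there aims at $O(T^{-1})$.

All four theorems come from the sum $S(z,T)=\sum_{l(\gamma)<T}e^{z|\gamma|}$. The following formula for it contains \eqref{pgt} as the case $z=0$.

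\begin{thm}\label{gen}
There are $\delta,\beta>0$ and a function $H$, analytic for $|z|\le\delta$, with $H(0)=h$, $A:=H'(0)>0$ and $\sigma^2:=H''(0)>0$, such that
$$
S(z,T)=\li(e^{H(z)T})+O(e^{(h-\beta)T})\quad\text{uniformly for } |z|\le\delta .
$$
\end{thm}

Let us compare our route with earlier ones. The proof of Theorem \ref{main} in \cite{CP} assumes Dolgopyat's estimate, the estimate \eqref{pgt}, and a lemma from \cite{PS-error} relating periodic points to transfer operators. The limit theorems need in addition a zeta function of two variables, uniform bounds on its logarithmic derivative in a strip, and Hwang's quasi-power theorem. That scheme is close to the one Baladi and Vall\'ee \cite{BV} used for Euclidean algorithms. A central limit theorem for geodesics ordered by word length is due to Gekhtman, Taylor and Tiozzo \cite{gtt}.

We assume none of these results. Apart from textbook facts about negative curvature, we quote the Bowen--Series coding, the regularity of the weak stable foliation, Ruelle's theorem with its perturbation theory, and Esseen's inequality. Each is stated where it is used.

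Section 2 sets up the coding and Section 3 proves the cancellation. Theorems \ref{gen} and \ref{main} are proved in Section 4, and the limit theorems in Section 5.

There are two simplifications. First, a normalized transfer operator is an average, so the amount by which it lowers the squared $L^2$ norm is exactly a variance. If that variance is small, then all inverse branches predict nearly the same phase for the image function. The geometry provides two families of branches that predict different phases, so the image function is small. The conclusion is Dolgopyat's $L^2$ estimate. The non-integrability condition, the scale $1/|t|$ and the use of $L^2$ are his ideas \cite{dolgopyat} (see also Naud \cite{naud}), but his cones, majorants and auxiliary operators are not needed. We measure regularity by a pointwise gradient, in the manner of Haj\l asz \cite{hajlasz}. Losses of variance are also a familiar tool in local limit theorems for Markov chains; compare \cite{DS}.

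Second, we count each word length separately, and only then sum over word lengths. At large frequencies we therefore never leave the line $\re s=h$, and the only function that has to be continued is a geometric series near $s=h$.

Throughout, $C$ and $c$ are positive constants and $\rho\in(0,1)$. Their values may change from line to line.

\section{Geodesics and Markov maps}

\subsection{The coding}
Let $X$ be the universal cover of $V$, with base point $o$ and boundary circle $\partial X$. Given a zero-one matrix indexed by $\{1,\dots,k\}$, write $i\to j$ if the $(i,j)$ entry is $1$. A \emph{word} is a string $\omega=\omega_1\cdots\omega_n$ with $\omega_1\to\cdots\to\omega_n$. We put $|\omega|=n$, and write $\omega\to j$ if $\omega_n\to j$. A word is a \emph{loop} if $\omega\to\omega_1$. A loop is \emph{primitive} if it is not a power of a shorter one.

\begin{lemma}[Bowen and Series \cite{BS, series81, series86}]\label{coding}
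There are a subdivision of $\partial X$ into closed arcs $I_1,\dots,I_k$ with $k\ge2$, letters $g_1,\dots,g_k\in\{a_i^{\pm1},b_i^{\pm1}\}$, and an aperiodic zero-one matrix with the following properties.
\begin{enumerate}
\item $I_i=\bigcup_{j:\,i\to j}g_iI_j$.
\item For every word $\omega$, the element $g_\omega=g_{\omega_1}\cdots g_{\omega_n}$ has word length $n$. The arc $I_j$ consists of the points $\lim_n g_{\omega_1}\cdots g_{\omega_n}o$ given by infinite words with $\omega_1=j$.
\item With finitely many exceptions on each side, $\omega\mapsto[g_\omega]$ is a bijection from primitive loops, taken up to cyclic permutation, to closed geodesics $\gamma$. It satisfies $|\gamma|=|\omega|$.
\end{enumerate}
\end{lemma}

For part 3 and aperiodicity in this form, see also \cite[Lemma 5]{gtt}. The lemma is proved for a hyperbolic metric. It concerns only the group and its action on the boundary, so it holds for every negatively curved metric.

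\subsection{Contraction and non-integrability}
For $p\in X$ and $x\in\partial X$, let $v(p,x)$ be the unit vector at $p$ pointing to $x$. We parametrize $\partial X$ by the angle of $v(o,x)$. The weak stable foliation of a smooth volume preserving Anosov flow on a closed $3$-manifold is $C^1$ with H\"older derivative \cite{HK}. Here its leaves are the sets $v(X,x)$, which are transverse to the unit circles. Hence $v(p,x)$ has the same regularity, and $J(p,x):=|\partial_xv(p,x)|>0$. It follows that each $g\in\pi_1(V)$ acts on $\partial X$ with H\"older derivative
$$
|g'(x)|=J(g^{-1}o,x).
$$

Let $B(p,x)=\lim_{y\to x}(d(p,y)-d(o,y))$ be the Busemann function. For a word $\omega\to j$ and $x\in I_j$, put
$$
r_\omega(x)=B(g_\omega^{-1}o,x),\qquad\text{so that}\qquad r_{\omega\tau}=r_\omega\circ g_\tau+r_\tau .
$$

\begin{lemma}\label{geom}
The functions $r_\omega$ are $C^1$, and there is $\theta\in(0,1)$ such that the following hold.
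\begin{enumerate}
\item If $\omega\to j$, $|\omega|=n$ and $x,y\in I_j$, then
$$
|g_\omega'(x)|\le C\theta^n,\quad |g_\omega'(x)|\le C|g_\omega'(y)|,\quad |r_\omega'(x)|\le C,\quad r_\omega(x)\ge cn-C .
$$
\item If $\omega$ is a loop, then $g_\omega$ has a unique fixed point $x_\omega$ in $I_{\omega_1}$. The number $l_\omega:=r_\omega(x_\omega)$ is the translation length of $g_\omega$, and $l_\omega\ge c|\omega|$.
\item For each $j$ there are words $\omega^{(j)}\to j$ and $\tau^{(j)}\to j$ such that $|r_\omega'-r_\tau'|\ge c$ on $I_j$ whenever $\omega$ ends with $\omega^{(j)}$ and $\tau$ ends with $\tau^{(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nabla_pB=-v$, we have $B(p,x)=-\int_o^p\langle v(\cdot,x),dp\rangle$ along any path. So $u=\partial_xB$ exists, is continuous, and satisfies $\nabla_pu=-\partial_xv$. This vector is perpendicular to $v$ and has length $J>0$. Thus \emph{$u(\cdot,x)$ is constant on each geodesic ending at $x$, and takes different values on different such geodesics}, because it is strictly monotone along a horocycle centred at $x$.

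Suppose the curvature is at most $-a^2$, with $a>0$. Moving a distance $\ell$ towards $x$ preserves $u(\cdot,x)$ and shrinks the horocycles centred at $x$ by a factor at most $e^{-a\ell}$. Differentiating $u$ along the horocycle, we get
\begin{equation}\label{J}
J(p,x)\le e^{-a\,d(p,p')}J(p',x)\quad\text{if $p'$ lies on the ray from $p$ to $x$.}
\end{equation}

1. By Lemma \ref{coding}(2) and the \v{S}varc--Milnor lemma, infinite words trace out uniform quasi-geodesics in $X$. By the Morse lemma, the ray from $p=g_\omega^{-1}o$ to $x$ contains a point $p'$ within bounded distance of $o$, and $d(p,p')\ge cn-C$. This gives the last inequality, and \eqref{J} gives the first. The second follows from the first by the chain rule, since each $\log|g_i'|$ is H\"older. The third follows by differentiating $r_\omega=\sum_m r_{\omega_m}\circ g_{\omega_{m+1}\cdots\omega_n}$. We also obtain
\begin{equation}\label{tail}
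|r_{\omega\tau}'-r_\tau'|\le C\theta^{|\tau|}.
\end{equation}

2. The map $g_\omega$ sends $I_{\omega_1}$ into itself, and its high powers contract this arc. So it has exactly one fixed point there, the attracting one. At that point $B(g_\omega^{-1}o,\cdot)$ equals the translation length. Finally, $ml_\omega=r_{\omega^m}(x_\omega)\ge cm|\omega|-C$ for all $m$.

3. Choose primitive loops $\omega,\tau$ that start at $j$ and represent different closed geodesics. The repelling fixed points of $g_\omega$ and $g_\tau$ are distinct, and by part 2 they lie outside $I_j$. Let $x\in I_j$. As $m\to\infty$, the geodesic through $g_\omega^{-m}o$ ending at $x$ converges to the geodesic from the repelling point of $g_\omega$ to $x$. So $r_{\omega^m}'(x)=u(g_\omega^{-m}o,x)$ converges to the value of $u(\cdot,x)$ on that geodesic, and the convergence is uniform by \eqref{tail}. The same holds for $\tau$. The two limits are continuous and differ at every point of $I_j$. By \eqref{tail} we may take $\omega^{(j)}=\omega^m$ and $\tau^{(j)}=\tau^m$ with $m$ large.
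\end{proof}

\section{Transfer operators}

\subsection{Normalization}
Let $I$ be the disjoint union of the arcs $I_j$, and let $\Lip(I)$ be the Banach space of functions that are Lipschitz on each arc. For $s\in\mathbb C$ define
$$
L_sf(x)=\sum_{i:\,i\to j}e^{-sr_i(x)}f(g_ix),\qquad x\in I_j .
$$
For real $s$, Ruelle's theorem \cite[Theorem 2.2]{PP} says that $L_s$ has a simple eigenvalue $\lambda(s)>0$, with a positive eigenfunction and a positive eigenmeasure, and that the rest of the spectrum lies in a smaller disc. It is stated there for H\"older functions on the shift space. It passes to $\Lip(I)$ because Lemma \ref{geom}(1) gives $\Lip(L_s^nf)\le C\lambda(s)^n(\|f\|_\infty+\theta^n\Lip f)$.

We have $\lambda(0)>1$, and $\lambda$ decreases strictly to $0$ because $r_\omega\ge c|\omega|-C$. Define $h>0$ by $\lambda(h)=1$. We identify it with the entropy in Section 4. Let $\phi$ be the positive eigenfunction of $L_h$. For $t\in\mathbb R$ put
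$$
p_\omega=e^{-hr_\omega}\frac{\phi\circ g_\omega}{\phi},\qquad p_{\omega,t}=p_\omega e^{-itr_\omega},\qquad \cL_tf=\frac{L_{h+it}(\phi f)}{\phi}.
$$
We set $p_\omega=p_{\omega,t}=0$ on the arcs $I_j$ with $\omega\not\to j$. Then
$$
\cL_t^nf=\sum_{|\omega|=n}p_{\omega,t}\,f\circ g_\omega,\qquad \sum_{|\omega|=n}p_\omega=1 .
$$
By Lemma \ref{geom}(1), for $x,y$ in the same arc,
\begin{equation}\label{dist}
p_\omega(y)\le Cp_\omega(x),\qquad |p_{\omega,t}(x)-p_{\omega,t}(y)|\le C(1+|t|)\,p_\omega(x)|x-y| .
\end{equation}

Let $\mu$ be the Gibbs measure, that is, the probability on $I$ with $\int\cL_0f\,d\mu=\int f\,d\mu$. It has full support and no atoms. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. By Jensen's inequality, $\|\cL_tf\|\le\|f\|$.

A \emph{cylinder} is an arc $I_j$ or an arc $Q=g_\omega I_j$ with $\omega\to j$. We write $|Q|$ for its length. Every cylinder satisfies
\begin{equation}\label{spread}
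\int_Q|x-y|^2\,d\mu(y)\ge c\,|Q|^2\mu(Q)\qquad\text{for all }x\in Q .
\end{equation}
For $Q=I_j$ this holds because $\mu|_{I_j}$ is not a point mass. In general $\mu|_Q$ is the image of $p_\omega\mu|_{I_j}$ under $g_\omega$, and both $p_\omega$ and $|g_\omega'|$ are constant on $I_j$ up to bounded factors.

\subsection{Cancellation}

\begin{prop}\label{cancel}
For each $\alpha>0$ there are $C$ and $\rho<1$ such that
$$
\|\cL_t^nf\|\le C\rho^n\big(\|f\|_\infty+|t|^{-1}\Lip f\big)
$$
for all $|t|\ge\alpha$, $n\ge0$ and $f\in\Lip(I)$.
\end{prop}

\begin{proof}
Define
$$
Df(x)=\sup_{y\ne x}\frac{|f(x)-f(y)|}{|x-y|},\qquad \mathcal D(f)=t^{-2}\|Df\|^2,
$$
where $y$ runs over the arc containing $x$. Take $n$ at least as large as the lengths of the words in Lemma \ref{geom}(3), and put $F=\cL_t^nf$. The constants below may depend on $\alpha$, but not on $n$, $t$ or $f$.

\smallskip
\emph{Step 1: the gradient.} By \eqref{dist} and Lemma \ref{geom}(1), we have $DF\le C\cL_0^n(|t||f|+\theta^nDf)$ pointwise. Hence there is $K>0$ with
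\begin{equation}\label{LY}
\mathcal D(F)\le K\big(\|f\|^2+\theta^{2n}\mathcal D(f)\big).
\end{equation}

\emph{Step 2: the variance.} The number $F(x)$ is the mean of $e^{-itr_\omega(x)}f(g_\omega x)$ when $\omega$ is chosen with probability $p_\omega(x)$. Put $d_\omega=f\circ g_\omega-e^{itr_\omega}F$. The variance is
$$
E:=\sum_{|\omega|=n}p_\omega|d_\omega|^2=\cL_0^n|f|^2-|F|^2,\qquad\text{so}\qquad\int E\,d\mu=\|f\|^2-\|F\|^2 .
$$
Fix $x,y\in I_j$, and for $\omega\to j$ let $z_\omega=e^{it(r_\omega(x)-r_\omega(y))}F(x)$. Then
\begin{align*}
|z_\omega-F(y)|&=|e^{itr_\omega(x)}F(x)-e^{itr_\omega(y)}F(y)|\\
&\le|d_\omega(x)|+|d_\omega(y)|+C\theta^n|x-y|\,Df(g_\omega x).
\end{align*}
Squaring, averaging and using \eqref{dist}, we obtain
\begin{equation}\label{upper}
\sum_\omega p_\omega(x)|z_\omega-F(y)|^2\le C\Big(E(x)+E(y)+\theta^{2n}|x-y|^2\,\cL_0^n\big((Df)^2\big)(x)\Big).
\end{equation}

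\emph{Step 3: the branches disagree.} Fix $\epsilon>0$ with $\epsilon/\alpha<\min_j|I_j|$ and $\epsilon\sup_\omega\|r_\omega'\|_\infty\le1$. Suppose that $|x-y|\le\epsilon/|t|$. Consider the family of words ending with $\omega^{(j)}$ and the family ending with $\tau^{(j)}$. Their total probabilities are $p_{\omega^{(j)}}(x)\ge c$ and $p_{\tau^{(j)}}(x)\ge c$.

Let $\omega$ belong to the first family and $\tau$ to the second. By Lemma \ref{geom}(3), the phases $t(r_\omega(x)-r_\omega(y))$ and $t(r_\tau(x)-r_\tau(y))$ differ by at least $c|t||x-y|$ and at most $2$. Thus
$$
|z_\omega-z_\tau|\ge c|t||x-y||F(x)| .
$$
By the triangle inequality, $F(y)$ is at least half this far from all the points coming from one of the two families. Therefore
\begin{equation}\label{lower}
\sum_\omega p_\omega(x)|z_\omega-F(y)|^2\ge c\,t^2|x-y|^2|F(x)|^2 .
\end{equation}

\emph{Step 4: integration.} Divide $I$ into the maximal cylinders $Q$ of length at most $\epsilon/|t|$. By bounded distortion each has length comparable to that of its parent, so $|Q|\ge c/|t|$. Integrate \eqref{upper} and \eqref{lower} over $Q\times Q$ against $\mu\times\mu/\mu(Q)$, apply \eqref{spread}, and sum over $Q$. This gives
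$$
\|F\|^2\le C\big(\|f\|^2-\|F\|^2+\theta^{2n}\mathcal D(f)\big).
$$
Rearranging, there is $\kappa\in(0,\frac12)$, independent of $n$, with
\begin{equation}\label{gain}
\|F\|^2\le(1-2\kappa)\|f\|^2+\theta^{2n}\mathcal D(f).
\end{equation}

Now let $\mathcal N(f)=\|f\|^2+(\kappa/K)\mathcal D(f)$. By \eqref{LY} and \eqref{gain},
$$
\mathcal N(\cL_t^nf)\le(1-\kappa)\|f\|^2+(1+\kappa)\theta^{2n}\mathcal D(f)\le(1-\kappa)\mathcal N(f)
$$
for one sufficiently large $n$, which does not depend on $t$. Iterate this inequality, and use $\|\cL_tf\|\le\|f\|$ for the remaining steps.
\end{proof}

\subsection{For $s$ close to $h$}
By perturbation theory \cite[Chapter 4]{PP}, the eigenvalue $\lambda(s)$ extends analytically to a complex neighbourhood of $h$, where $|\lambda(s)|\le\lambda(\re s)$. Moreover there is $\alpha_0>0$ such that, uniformly for $|t|\le\alpha_0$,
\begin{equation}\label{pert}
\cL_t^nf=\lambda(h+it)^n\,\nu_t(f)\,\phi_t+O(\rho^n\|f\|_{\Lip})
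\end{equation}
in $\Lip(I)$. Here $\phi_t$ and $\nu_t$ are a uniformly bounded eigenfunction and eigenfunctional for $\lambda(h+it)$, with $\nu_t(\phi_t)=1$. Applying Proposition \ref{cancel} to $\phi_t$ shows that
\begin{equation}\label{less}
|\lambda(h+it)|<1\qquad\text{for }0<|t|\le\alpha_0 .
\end{equation}

The functions $r_i$ define a H\"older function $r$ on the shift space. By \cite[Propositions 4.10--4.12]{PP}, we have $\lambda'(h)=-\int r\,d\mu$, and $(\log\lambda)''(h)>0$ unless $r$ is cohomologous to a constant. The integral is positive by Lemma \ref{geom}(1), and the exceptional case would contradict \eqref{less}. So the equation
$$
e^z\lambda(H(z))=1,\qquad H(0)=h,
$$
defines an analytic function near $0$, real for real $z$, with
$$
A=H'(0)=-1/\lambda'(h)>0,\qquad \sigma^2=H''(0)=A^3(\log\lambda)''(h)>0 .
$$

\subsection{Sums over loops}
Let $Z_n(s)=\sum e^{-sl_\omega}$, the sum being over loops with $|\omega|=n$. Since $e^{-(h+it)l_\omega}=p_{\omega,t}(x_\omega)$, \eqref{dist} gives $Z_n(h)\le C$. The next lemma is a crude form of an argument of Ruelle \cite{ruelle}.

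\begin{lemma}\label{loops}
For each $\alpha\in(0,\alpha_0]$ there is $\rho<1$ such that, uniformly in $n$ and $t$,
$$
Z_n(h+it)=\begin{cases}\lambda(h+it)^n+O(\rho^n)&\text{if }|t|\le\alpha,\\ O(|t|\rho^n)&\text{if }|t|>\alpha.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $m=\lceil\epsilon n\rceil$ with $\epsilon>0$ small. For a word $\tau$ with $|\tau|=m$, let $Q_\tau=g_{\tau_1}\cdots g_{\tau_{m-1}}I_{\tau_m}$, and let $\langle\cdot\rangle_\tau$ denote the $\mu$-average over $Q_\tau$. We have $|Q_\tau|\le C\theta^m$ and $\mu(Q_\tau)\ge c^m$.

On $Q_\tau$, the function $\cL_t^{n-m}p_{\tau,t}$ is the sum of $p_{\omega,t}$ over the loops $\omega$ with $|\omega|=n$ that begin with $\tau$. Their fixed points $x_\omega$ lie in $Q_\tau$. So \eqref{dist} and the bound $Z_n(h)\le C$ give
$$
Z_n(h+it)=\sum_{|\tau|=m}\big\langle\cL_t^{n-m}p_{\tau,t}\big\rangle_\tau+O\big((1+|t|)\theta^m\big).
$$
If $|t|>\alpha$, then by the Cauchy--Schwarz inequality and Proposition \ref{cancel} the sum is $O(C^m\rho^{n-m})$. This is exponentially small in $n$ when $\epsilon$ is small.

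If $|t|\le\alpha$, write $\lambda=\lambda(h+it)$. By \eqref{pert} the sum is
$$
\lambda^{n-m}\nu_t(\psi)+O(C^m\rho^{n-m}),\qquad\text{where }\ \psi=\sum_\tau\langle\phi_t\rangle_\tau\,p_{\tau,t}.
$$
The function
$$
\psi-\lambda^m\phi_t=\sum_\tau p_{\tau,t}\cdot\big(\langle\phi_t\rangle_\tau-\phi_t\circ g_\tau\big)
$$
has Lipschitz norm $O(\theta^m)$, by \eqref{dist} and Lemma \ref{geom}(1). Since $|\lambda|\le1$, we get $\lambda^{n-m}\nu_t(\psi)=\lambda^n+O(\theta^m)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Counting with fixed word length}
Let $M_n(T)$ be the number of loops with $|\omega|=n$ and $l_\omega<T$. We will use the crude bounds
\begin{equation}\label{crude}
M_n(T)\le k^n,\qquad M_n(T)\le e^{hT}Z_n(h)\le Ce^{hT},\qquad M_n(T)=0\ \text{ if }n>CT .
\end{equation}

\begin{lemma}\label{perron}
For each $\alpha\in(0,\alpha_0]$ there is $\rho<1$ such that, uniformly in $n$ and $T$,
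$$
M_n(T)=\frac1{2\pi i}\int_{h-i\alpha}^{h+i\alpha}\lambda(s)^n\frac{e^{sT}}s\,ds+O(\rho^ne^{hT}).
$$
\end{lemma}

\begin{proof}
For $0<\epsilon\le1$, the function
$$
\chi(u)=\frac1{2\pi i}\int_{\re s=h}\Big(\frac{\sinh\epsilon s}{\epsilon s}\Big)^2\frac{e^{su}}s\,ds
$$
is the distribution function of a sum of two independent uniform variables on $[-\epsilon,\epsilon]$. So $M_n(T)$ lies between the two numbers
$$
\sum_{\omega}\chi(T\pm2\epsilon-l_\omega)=\frac1{2\pi i}\int_{\re s=h}Z_n(s)\,e^{\pm2\epsilon s}\Big(\frac{\sinh\epsilon s}{\epsilon s}\Big)^2\frac{e^{sT}}s\,ds ,
$$
where $\omega$ runs over loops with $|\omega|=n$. For $s=h+it$, the factor depending on $\epsilon$ is $1+O(\epsilon)$ if $|t|\le\alpha$, and $O(\epsilon^{-2}t^{-2})$ if $|t|>\alpha$. By Lemma \ref{loops}, both numbers equal the stated main term up to $O(e^{hT}(\epsilon+\epsilon^{-2}\rho^n))$. Take $\epsilon=\rho^{n/3}$.
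\end{proof}

\subsection{Summing over the word length}
Call a quantity \emph{negligible} if it is $O(e^{(h-\beta)T})$ for some $\beta>0$, uniformly in $z$.

\begin{lemma}\label{deriv}
\begin{enumerate}
\item There is $\delta>0$ such that $\partial_zS(z,T)-H'(z)e^{H(z)T}/H(z)$ is negligible for $|z|\le\delta$.
\item For each $\xi_0\in(0,\pi)$, the derivative $\partial_zS(z,T)$ is negligible for $z=i\xi$ with $\xi_0\le|\xi|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
An imprimitive loop with $l_\omega<T$ is a power of a loop with $l_\omega<T/2$. By \eqref{crude} there are $O(T^2e^{hT/2})$ such loops. Apart from finitely many exceptions, a closed geodesic $\gamma$ corresponds to exactly $|\gamma|$ primitive loops. So when $|\re z|$ is small,
$$
\partial_zS(z,T)=\sum_{l(\gamma)<T}|\gamma|e^{z|\gamma|}=\sum_{n\ge1}e^{zn}M_n(T)+\text{negligible}.
$$

Choose a rectangle $R=\{|\re s-h|\le\eta,\ |\im s|\le\alpha\}$, with $\alpha\le\alpha_0$ and $\eta<h$, so small that $\lambda$ is injective near $R$. In case 2, require also that $|\lambda-1|\le\frac12|1-e^{i\xi_0}|$ on $R$. By \eqref{less}, we can reduce $\eta$ so that $|\lambda|<1$ on the horizontal sides. On the right side, $|\lambda|\le\lambda(h+\eta)<1$. Taking $\delta$ small in case 1, we have in both cases, uniformly in $z$:
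\begin{itemize}
\item $|e^z\lambda|\le\rho<1$ on those three sides, and $|1-e^z\lambda|\ge c$ on all of $\partial R$;
\item in case 1 the only zero of $1-e^z\lambda$ in $R$ is $H(z)$, and in case 2 there is none;
\item the error term in Lemma \ref{perron} remains of the form $O(\rho^ne^{hT})$ after multiplication by $e^{zn}$.
\end{itemize}

Let $N=\lceil\epsilon T\rceil$ with $\epsilon>0$ small. The terms with $n<N$ have a negligible sum by \eqref{crude}. For $n\ge N$ apply Lemma \ref{perron}. The errors again have a negligible sum. Move the path of integration to the right half of $\partial R$ and sum the geometric series, to get
$$
\partial_zS(z,T)=\frac1{2\pi i}\int\frac{(e^z\lambda(s))^N}{1-e^z\lambda(s)}\,\frac{e^{sT}}s\,ds+\text{negligible}.
$$
Now move the path to the left half of $\partial R$. The horizontal pieces contribute $O(\rho^Ne^{hT})$ and the vertical piece contributes $O(C^Ne^{(h-\eta)T})$. Both are negligible when $\epsilon$ is small.

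In case 2 no pole is crossed. In case 1 we cross $s=H(z)$. Differentiating $e^z\lambda(H(z))=1$ gives $e^z\lambda'(H(z))=-1/H'(z)$, so the residue is $H'(z)e^{H(z)T}/H(z)$.
\end{proof}

\subsection{Proofs of Theorems \ref{gen} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{gen}]
By Lemma \ref{deriv}(1), the difference $S(z,T)-\li(e^{H(z)T})$ has negligible derivative on $|z|\le\delta$. It therefore suffices to show that both terms are negligible at $z=-\delta$. For the second term this holds because $H(-\delta)<h$ when $\delta$ is small. For the first, \eqref{crude} gives
$$
S(-\delta,T)\le C+\sum_{n\ge1}e^{-\delta n}\min(k^n,Ce^{hT}),
$$
and splitting the sum at $n=\epsilon T$ shows that it is negligible.

Taking $z=0$ we obtain \eqref{pgt}. In particular $h$ is the exponential growth rate of $\pi(T)$, which is the topological entropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
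Lemma \ref{deriv}(1) at $z=0$ says that
$$
\sum_{l(\gamma)<T}|\gamma|=\frac Ahe^{hT}+O(e^{(h-\beta)T}),
$$
where we may assume $\beta<h$. Partial summation then gives
$$
\sum_{l(\gamma)<T}\frac{|\gamma|}{l(\gamma)}=A\li(e^{hT})+O(e^{(h-\beta)T}).
$$
Divide both formulae by \eqref{pgt} and decrease $\beta$.
\end{proof}

\section{Limit Theorems}

\subsection{The variance}

\begin{proof}[Proof of Theorem \ref{var}]
By Cauchy's estimate we may differentiate Lemma \ref{deriv}(1) at $z=0$. Put $m_T=e^{hT}/(h\li(e^{hT}))$. Up to exponentially small errors, the first two moments of $|\gamma|$ under $\mathbb P_T$ are $Am_T$ and $m_T(A^2T+\sigma^2-A^2/h)$. The usual expansion of $\li$ gives
$$
m_T=T-\frac1h-\frac1{h^2T}+O(T^{-2}).
$$
So, up to an exponentially small error, the variance is
$$
m_T\Big(\sigma^2+A^2\big(T-\tfrac1h-m_T\big)\Big)=\sigma^2T-\frac{\sigma^2}h+\frac{A^2}{h^2}+O(T^{-1}).\qedhere
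$$
\end{proof}

\subsection{The characteristic function}
Let $\Phi_T(\xi)=e^{-iAT\xi}S(i\xi,T)/\pi(T)$ be the characteristic function of $|\gamma|-AT$.

\begin{lemma}\label{char}
There is $\xi_0\in(0,\pi)$ such that, for large $T$,
\begin{align*}
|\Phi_T(\xi)-e^{-\sigma^2T\xi^2/2}|&\le C(|\xi|+T|\xi|^3)e^{-cT\xi^2}&&\text{if }|\xi|\le\xi_0,\\
|\Phi_T(\xi)|&\le Ce^{-cT}&&\text{if }\xi_0\le|\xi|\le\pi .
\end{align*}
\end{lemma}

\begin{proof}
Work on a disc about $0$ so small that $|H(z)-h|\le\beta/2$, with $\beta<h$ as in Theorem \ref{gen}. Integrating along a straight segment gives $\li(e^{H(z)T})=O(e^{T\re H(z)}/T)$. By Theorem \ref{gen}, the analytic functions
$$
G_T(z)=e^{(h-H(z))T}\,\frac{S(z,T)}{\pi(T)}
$$
are therefore bounded on this disc, uniformly in $T$. Since $G_T(0)=1$, the Schwarz lemma gives $G_T(z)=1+O(|z|)$. The first bound now follows, for small $\xi_0$, from
$$
H(i\xi)=h+iA\xi-\tfrac12\sigma^2\xi^2+O(|\xi|^3).
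$$
In particular $S(\pm i\xi_0,T)$ is negligible. Integrating Lemma \ref{deriv}(2) from $\pm i\xi_0$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Esseen's inequality \cite[XVI.3]{feller} bounds the uniform distance between the distribution function of $|\gamma|-AT$ and that of the centred normal law of variance $\sigma^2T$ by
$$
\frac1\pi\int_{-\xi_0}^{\xi_0}\frac{|\Phi_T(\xi)-e^{-\sigma^2T\xi^2/2}|}{|\xi|}\,d\xi+\frac{24}{\pi\xi_0\,\sigma\sqrt{2\pi T}} .
$$
By Lemma \ref{char} this is $O(T^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
Let $n$ be the integer for which $y=n-AT$ lies in $(x-\frac12,x+\frac12]$. By Fourier inversion and Lemma \ref{char},
$$
\mathbb P_T(|\gamma|=n)=\frac1{2\pi}\int_{-\pi}^\pi e^{-iy\xi}\Phi_T(\xi)\,d\xi=\frac{e^{-y^2/2\sigma^2T}}{\sigma\sqrt{2\pi T}}+O\Big(\frac1T\Big).
$$
The main term has derivative $O(1/T)$ in $y$, uniformly, so we may replace $y$ by $x$.
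\end{proof}

\end{document}
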